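# Presenting rational queer Schur superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The enveloping superalgebra of the queer Lie superalgebra and its quantum analogue act on the mixed tensor space $V^{\otimes r}\otimes (V^*)^{\otimes s}$. For $s=0$, Du and Wan presented the images by generators and relations. We extend both presentations to an explicit stable range of triples $(n,r,s)$, which contains every triple with $s=0$ and every triple with $r+s\le 2n-3$. For $rs>0$ the odd relation can no longer be taken in the Cartan part. In that case we also prove that the classical image is the quotient of $U(\mathfrak{sq}(n))$ by weight relations alone if and only if the triple is stable.

## 1. Introduction

The queer Lie superalgebra $\mathfrak q(n)$ is formed by the block matrices $\begin{pmatrix}A&B\\B&A\end{pmatrix}$, where the $n\times n$ block $A$ gives the even part and $B$ the odd part. The condition $\operatorname{tr}B=0$ defines an ideal $\mathfrak{sq}(n)$. Let $V$ be the natural module, of dimension $n|n$, and put $V^{r,s}=V^{\otimes r}\otimes(V^*)^{\otimes s}$. We call the image $\mathcal Q(n;r,s)$ of $U(\mathfrak q(n))$ in $\operatorname{End}(V^{r,s})$ the *rational queer Schur superalgebra*. Olshanski's deformation $U_q(\mathfrak q(n))$ [Ol] gives a quantum analogue $\mathcal Q_q(n;r,s)$. For $s=0$ these are the queer Schur superalgebras of [BK] and [DW].

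Doty and Giaquinto [DG] presented the Schur algebras by adding weight relations to those of $U(\mathfrak{gl}_n)$. Their result was extended to mixed tensor space by Dipper and Doty [DD] (see also [Do2, Mar]), and to $\mathfrak{gl}(m|n)$ by El Turkey and Kujawa [EK]. Du and Wan [DW, Theorems 4.7 and 9.2] treated $\mathfrak q(n)$ for $s=0$, where one also needs odd relations in the Cartan part. Fu and Sun [FS] have recently obtained presentations over arbitrary commutative rings, again for $s=0$. For $s>0$, the centralizer of the action was determined in [JK, BGJKW], and Schur superalgebras of type Q were studied in that setting in [BGJKW]. We know of no earlier presentation of $\mathcal Q(n;r,s)$ with $rs>0$.

In this paper we give such presentations. Put $\sigma(a,z)=(z+1)+\dots+(z+a)$, and call $(n,r,s)$ *stable* if
$$a+z+b<n\quad\text{whenever}\quad a,b\ge1,\ z\ge0,\ \sigma(a,z)\le r,\ \sigma(b,z)\le s.\tag{1.1}$$
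Every triple with $s=0$ is stable. So is every triple with $r+s\le 2n-3$, because $\sigma(a,z)\ge z+2a-1$. The triple $(n,r,r)$ is stable exactly when $r\le n-2$, and $(n,r,1)$ exactly when $r<\binom n2$.

For every stable triple we present $\mathcal Q(n;r,s)$ and $\mathcal Q_q(n;r,s)$ by adding weight relations and one odd matrix relation to the defining relations of the enveloping superalgebra (Theorems 5.3 and 7.3). If $s=0$ or $n\ge r+2s$, a shorter odd relation suffices, and for $s=0$ this recovers the theorems of Du and Wan.

For $rs>0$ and a stable triple, the weight relations alone define the tensor product of the Schur superalgebra with an exterior algebra on one generator. In the classical case this says that they present $\mathcal Q(n;r,s)$ as a quotient of $U(\mathfrak{sq}(n))$. One might hope for this in all ranks, as for $\mathfrak{gl}_n$, but we prove that it fails for every unstable triple (Theorem 5.6). We do not obtain a presentation for the unstable triples, and we work only in characteristic zero with $q$ generic.

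The main step is a Borel–Weil theorem with an exact range of validity. It uses a queer version of the Littlewood complexes of Sam, Snowden and Weyman [SSW] (compare [GS] in infinite rank), and it induces one row at a time, as Penkov and Serganova [PS] do. The filtration by weight idempotents is modelled on Donkin's generalized Schur algebras [Do1].

The paper is arranged as follows. We fix notation in §2, prove the Borel–Weil theorem in §3, and derive a criterion for a set of relations to be complete in §4. The classical presentation is proved in §5. We construct the required quantum central elements in §6 and prove the quantum presentation in §7.

*Throughout, $r\ge s\ge0$; the case $r<s$ follows by applying the antipode. Except in §3, $n\ge2$. Modules and ideals are $\mathbb Z_2$-graded, homomorphisms may be odd, and modules are identified up to parity. We work over $\mathbb C$ and $\mathbb C(q)$. All relations have rational coefficients, so the presentations also hold over $\mathbb Q$ and $\mathbb Q(q)$.*

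## 2. The queer Lie superalgebra $\mathfrak q(n)$ and the superalgebra $\mathcal Q(n;r,s)$

The space $V$ has basis $v_{\pm1},\dots,v_{\pm n}$, and $\mathfrak q(n)=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$ has basis
$$x_{ij}=E_{i,j}+E_{-i,-j},\qquad \bar x_{ij}=E_{i,-j}+E_{-i,j}\qquad(1\le i,j\le n).$$
Write $h_i=x_{ii}$ and $h_{\bar i}=\bar x_{ii}$. The superalgebra $U=U(\mathfrak q(n))$ has the generators $h_i,e_j,f_j,h_{\bar i},e_{\bar j},f_{\bar j}$ and defining relations (QS1)–(QS6) of [DW, Proposition 2.1].

Transposition extends to an anti-automorphism $\tau$ of the associative algebra $U$. The resulting duality commutes with tensor products and fixes finite dimensional simple modules. We use the following standard facts; see [Se1, Se2] and [CW, Chapters 2, 3 and 5].

**(A)** The finite dimensional simple modules with weights in $\mathbb Z^n$ are the highest weight modules $L(\lambda)$ with
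$$\lambda=[\alpha,\beta]:=(\alpha_1,\alpha_2,\dots,0,\dots,0,\dots,-\beta_2,-\beta_1),$$
where $\alpha,\beta$ are strict partitions. We call these weights *dominant*. Put $\ell(\lambda)=\ell(\alpha)+\ell(\beta)$ and $z(\lambda)=n-\ell(\lambda)$.

**(B)** Let $\Theta=\sum_a(E_{-a,a}-E_{a,-a})$ and $\Omega=\sum_{i,j}(x_{ij}\otimes\bar x_{ji}-\bar x_{ij}\otimes x_{ji})\in U\otimes\operatorname{End}V$. The elements
$$Z_k=(\mathrm{id}\otimes\operatorname{str})\big((1\otimes\Theta)\Omega^k\big)\qquad(k\text{ odd})$$
generate the centre of $U$; see also [BCK, GN]. The central characters $\chi_\lambda$ and $\chi_\nu$ agree if and only if $\lambda$ and $\nu$ have the same odd power sums. Equivalently, their entries agree after deleting zeros and pairs $\{c,-c\}$.

**(C)** The module $V^{\otimes m}$ is semisimple, and the Sergeev superalgebra maps onto its endomorphism algebra. The simple ideal indexed by a strict partition $\nu$ of $m$ acts nontrivially exactly when $\ell(\nu)\le n$, and then acts on the $L(\nu)$-isotypic component.

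The $j$th symmetric and exterior powers of $V$ are both $L(j)$. By the Pieri rule, $L(\nu)$ occurs in $L(\alpha)\otimes L(j)$ exactly when $|\nu|=|\alpha|+j$ and $\nu_1\ge\alpha_1\ge\nu_2\ge\alpha_2\ge\cdots$.

The set of weights of $V^{r,s}$ is
$$\Lambda=\Lambda(n;r,s)=\Big\{\lambda\in\mathbb Z^n\ \Big|\ \sum_i\lambda_i=r-s,\ \ -s\le\sum_{i\in I}\lambda_i\le r\text{ for all }I\subseteq\{1,\dots,n\}\Big\}.$$
Let $\Lambda^+$ be its set of dominant weights. Let $T$ be the quotient of $U$ by the *weight relations*

* **(QS7′)** $h_1+\dots+h_n=r-s$;
* **(QS8′)** $\prod_{j=-s}^{r}\big(\sum_{i\in I}h_i-j\big)=0$ for all $I\subseteq\{1,\dots,n\}$.

There are orthogonal idempotents $1_\lambda\in T$, for $\lambda\in\Lambda$, with sum $1$ and with $h_i=\sum\lambda_i1_\lambda$. Root vectors are therefore nilpotent in $T$, so $T$ is finite dimensional by the PBW theorem. The action on $V^{r,s}$ gives a surjection $\phi:T\to\mathcal Q:=\mathcal Q(n;r,s)$. Each $V^{r-k,s-k}$ embeds in $V^{r,s}$, and so is a $\mathcal Q$-module.

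Let $D=\mathbb C[\varepsilon]/(\varepsilon^2)$ with $\varepsilon$ odd. The odd trace gives a homomorphism $\delta:U\to D$ which kills $\mathfrak{sq}(n)$ and sends every $h_{\bar i}$ to $\varepsilon$. In particular $D$ is a $U$-module. We obtain a homomorphism
$$\psi=(\phi\otimes\delta)\Delta:\ T\longrightarrow\mathcal Q\otimes D.$$

## 3. Koszul complexes and induced modules

For a supercommutative superalgebra $R$, let $\mathbf M_{e,f}(R)$ be the set of all $e\times f$ matrices over $R$. Write such a matrix as $A+B$, with the entries of $A$ even and those of $B$ odd. This makes $\mathbf M_{e,f}$ an affine superspace of dimension $ef|ef$. The invertible elements of $\mathbf M_{n,n}$ form the supergroup $G=Q(n)$. The algebra $\mathbb C[G]\subset U^*$ consists of the matrix coefficients of finite dimensional modules with weights in $\mathbb Z^n$.

Let $\lambda=[\alpha,\beta]$. Define $\Gamma_n(\alpha,\beta)$ to be the space of functions on $G$ which, under left translation,

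* have weight $\lambda$ for the even diagonal torus,
* are invariant under the lower unitriangular subgroup, and
* are invariant under the block $Q(z(\lambda))$ at the zero entries of $\lambda$.

It is a $G$-module under right translation. By the PBW theorem its weight spaces are finite dimensional and its weights are at most $\lambda$. The set of weights is $\mathfrak S_n$-stable, so the module is finite dimensional. Evaluation at $1$ shows that every nonzero submodule has $\lambda$ as a weight.

Let $X\in\mathbf M_{e,n}$ and $Y\in\mathbf M_{n,f}$ be generic matrices, and let
$$\mathbf K_n^{e,f}=\mathbb C[X,Y]\otimes\textstyle\bigwedge^\bullet\mathbf M_{e,f}^*$$
be the Koszul complex of the equation $XY=0$, placed in degrees $\le0$. The group $G$ acts through $(X,Y)\mapsto(Xg,g^{-1}Y)$. The group $Q(e)\times Q(f)$ acts on the rows of $X$ and the columns of $Y$. The latter action is polynomial, hence semisimple.

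Take $e=\ell(\alpha)$ and $f=\ell(\beta)$. Let $\mathbf K_n(\alpha,\beta)$ be the subcomplex of $Q(e)\times Q(f)$-highest weight vectors of weight $(\alpha,\beta)$, and put
$$\nabla_n(\alpha,\beta)=H^0(\mathbf K_n(\alpha,\beta)).$$
By Howe duality [CW, Chapter 5], the degree zero term is a sum of copies of $L(\alpha)\otimes L(\beta)^*$, and its $\lambda$-weight space has dimension $2^{\ell(\lambda)}$. The weight $\lambda$ occurs in no other term, so $\nabla_n(\alpha,\beta)\ne0$.

Finally, put
$$\gamma(\alpha,\beta)=\max\{i+j+\alpha_i-1\mid \alpha_i=\beta_j>0\},\qquad\max\emptyset=-\infty .$$

**Proposition 3.1.** *Suppose that $\ell(\alpha)+\ell(\beta)\le n$ and $\gamma(\alpha,\beta)\le n$. Then $\mathbf K_n(\alpha,\beta)$ has cohomology only in degree zero, and there is an embedding $\nabla_n(\alpha,\beta)\hookrightarrow\Gamma_n(\alpha,\beta)$. It is an isomorphism if and only if $\gamma(\alpha,\beta)<n$.*

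*Proof.* We use induction on $|\alpha|+|\beta|$, for all $n$ at once. If both partitions are empty, both modules are trivial. By the symmetry between rows of $g$ and columns of $g^{-1}$, we may otherwise assume that $a:=\alpha_1\ge\beta_1$.

A bar will denote deletion of the first part. Then
$$\gamma(\alpha,\beta)=\begin{cases}\gamma(\bar\alpha,\beta)+1,&a>\beta_1,\\ \max\{\gamma(\bar\alpha,\beta)+1,\ a+1\},&a=\beta_1.\end{cases}\tag{3.1}$$
So the inductive hypothesis applies to $\mathbf K_{n-1}(\bar\alpha,\beta)$ and to $\mathbf K_n(\bar\alpha,\bar\beta)$. Put $\nabla'=\nabla_{n-1}(\bar\alpha,\beta)$.

Let $P\subset G$ be the subgroup of matrices with first row $x_0=(1,0,\dots,0)$. Taking the first row is a locally trivial $P$-bundle $G\to\mathbf M^\circ=\mathbf M_{1,n}\setminus\{0\}$. A $Q(n-1)$-module $N$, inflated to $P$, defines a homogeneous bundle on $\mathbf M^\circ$. Let $\mathcal F^iN$ be the part of its $i$th cohomology which has degree $a$ under scaling of the first row. Transitivity of induction gives
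$$\Gamma_n(\alpha,\beta)=\mathcal F^0\,\Gamma_{n-1}(\bar\alpha,\beta).$$

Let $x$ be the first row of $X$, and let $X'$ consist of the other rows. The abelian Lie superalgebra $\mathfrak u=\mathbf M_{e-1,1}$ acts $\mathbb C[x]$-linearly on $\mathbf K_n^{e,f}$ through the operations $X'\mapsto X'+ux$. Form the total Chevalley–Eilenberg complex $\bigwedge^\bullet\mathfrak u^*\otimes\mathbf K_n^{e,f}$, whose terms are polynomial $Q(e-1)\times Q(f)$-modules. Let $\mathcal K$ be its subcomplex of highest weight vectors of weight $(\bar\alpha,\beta)$.

The complex $\mathcal K$ is bounded, $G$-equivariant, and free of finite rank over $\mathbb C[x]$. We grade it by degree in the first row, so that $\mathfrak u^*$ has degree $-1$.

*Step 1: restriction to $\mathbf M^\circ$.* At $x=x_0$, the entries of $xY$ are the coordinates in the first row of $Y$, and their Koszul complex removes that row. The algebra $\mathfrak u$ then acts by translating the first column of $X'$. Its cochain complex is a polynomial de Rham complex, which removes that column.

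These quasi-isomorphisms are equivariant for the stabilizer of $x_0$, and they identify the fibre of $\mathcal K$ with $\mathbf K_{n-1}(\bar\alpha,\beta)$. By homogeneity and induction,
$$\mathbb H^i(\mathbf M^\circ,\mathcal K)_a=\mathcal F^i\nabla'.$$

*Step 2: global sections.* The centre of $U(\mathfrak q(e))$ acts on $H^\bullet(\mathfrak u,-)$ through its Harish-Chandra projection to $U(\mathfrak q(1)\oplus\mathfrak q(e-1))$. This is the argument of [CO]: the two actions are endomorphisms of a universal $\delta$-functor which agree in degree zero.

By (B), the highest weight $(a,\bar\alpha)$ can therefore occur in $H^i(\mathfrak u,L(\nu))$, for a strict partition $\nu$, only if $\nu=\alpha$. In that case the $i$-cochains have degree at most $a-i$, so $i=0$. Hence $\mathcal K_a$ is quasi-isomorphic to $\mathbf K_n(\alpha,\beta)$.

*Step 3: local cohomology.* The local cohomology of $\mathbb C[x]$ at the origin is a module $E$ in cohomological degree $n$. A basis is given by the products $x_1^{-m_1}\cdots x_n^{-m_n}\xi$, where the $x_i$ are the even coordinates, all $m_i\ge1$, and $\xi$ is a monomial in the $n$ odd coordinates. Thus $E$ lies in degrees $\le0$, and $E_0$ is one dimensional of weight zero.

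The complex $\mathcal K\otimes_{\mathbb C[x]}E$ is the $(\bar\alpha,\beta)$-highest weight space of
$$\bigoplus_{k,j}E\otimes\textstyle\bigwedge^k\mathfrak u^*\otimes\bigwedge^j\mathbf M_{1,f}^*\otimes\mathbf K_n^{e-1,f}.$$
By the Pieri rule for $Q(f)$, only $j\le\beta_1$ contributes, and $j=\beta_1$ selects exactly the $\bar\beta$-isotypic part of the last factor. The displayed summand lies in degrees $\le j-k$. So degree $a$ occurs only when $j=a=\beta_1$ and $k=0$, and it comes from $E_0$.

Put $B^i=H^{i+1-n}(\mathcal K\otimes_{\mathbb C[x]}E)_a$. By induction, $B^i=0$ unless $a=\beta_1$ and $i=n-1-a$. In that case $B^i$ is nonzero and has the same set of weights as $\nabla_n(\bar\alpha,\bar\beta)$.

*Step 4: conclusion.* The local cohomology sequence now reads
$$\cdots\to B^{i-1}\to H^i(\mathbf K_n(\alpha,\beta))\to\mathcal F^i\nabla'\to B^i\to\cdots .$$
By (3.1), $B^i=0$ for $i<0$. So $\mathbf K_n(\alpha,\beta)$ has no negative cohomology, and
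$$0\to\nabla_n(\alpha,\beta)\to\mathcal F^0\nabla'\to B^0\to0,\qquad\mathcal F^1\nabla'\cong B^1.$$
With $N=\Gamma_{n-1}(\bar\alpha,\beta)/\nabla'$, we also have the exact sequence
$$0\to\mathcal F^0\nabla'\to\Gamma_n(\alpha,\beta)\to\mathcal F^0N\to B^1.$$
This gives the embedding. If $\gamma(\alpha,\beta)<n$, then $B^0=0$ and $N=0$, so the embedding is onto.

If $\gamma(\alpha,\beta)=n$, then $B^0\ne0$ or $N\ne0$. In the first case the embedding is proper. In the second, take a simple submodule $L(\nu)\subseteq N$. All entries of $\nu$ are less than $a$, so $(a,\nu)$ is dominant, and Frobenius reciprocity gives $L(a,\nu)\subseteq\mathcal F^0N$. No weight of $B^1$ has an entry equal to $a$. Hence $\mathcal F^0N\to B^1$ is not injective, and the embedding is again proper. ∎

## 4. A filtration by weight idempotents

Fix a total order, refining the dominance order, on the weakly decreasing elements of $\Lambda$. For such a weight $\lambda$ and a quotient $R$ of $T$, put
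$$R_\lambda=R/\langle1_\nu\mid\nu>\lambda\rangle,\qquad I_\lambda(R)=R_\lambda1_\lambda R_\lambda .$$
The weights of a finite dimensional module are $\mathfrak S_n$-stable. Hence $\dim R=\sum_\lambda\dim I_\lambda(R)$, and $\mathfrak n^+1_\lambda=0=1_\lambda\mathfrak n^-$ in $R_\lambda$. By (A), $I_\lambda(R)=0$ unless $\lambda\in\Lambda^+$.

Let $\lambda=[\alpha,\beta]\in\Lambda^+$. If $\lambda_i=\lambda_j=0$ and $i\ne j$, then $x_{ij}$ and $\bar x_{ij}$ kill $1_\lambda\in R_\lambda$ on both sides, for the same reason. Since $[x_{ij},\bar x_{ji}]=h_{\bar i}-h_{\bar j}$, the element
$$\eta=h_{\bar i}1_\lambda\in R_\lambda\qquad(\lambda_i=0)$$
does not depend on $i$. It satisfies $\eta^2=0$. We set $\eta=0$ if $z(\lambda)=0$.

Let $C$ be the Clifford superalgebra on the $h_{\bar i}$ with $\lambda_i\ne0$, where $h_{\bar i}^2=\lambda_i$. It is a simple superalgebra of dimension $2^{\ell(\lambda)}$. A tensor product or Hom space over $C$ of two modules has dimension equal to the product of their dimensions divided by $\dim C$.

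By the PBW theorem, $1_\lambda R_\lambda1_\lambda$ is a quotient of $C\otimes\mathbb C[\eta]/(\eta^2)$. The only nonzero proper ideal of the latter is $(\eta)$. Put
$$W=T_\lambda1_\lambda/T_\lambda\eta,\qquad W'=1_\lambda T_\lambda/\eta T_\lambda,\qquad d_\lambda=2^{-\ell(\lambda)}\big(\dim\Gamma_n(\alpha,\beta)\big)^2 .$$

**Lemma 4.1.** *As spaces of functionals on $U$, we have $(W')^*=\Gamma_n(\alpha,\beta)$. Moreover $\dim I_\lambda(R)\le2d_\lambda$, and $\dim I_\lambda(R)\le d_\lambda$ if $\eta=0$ in $R_\lambda$.*

*Proof.* A functional on $W'$ has the equivariance properties defining $\Gamma_n(\alpha,\beta)$. Conversely, the weights of $\Gamma_n(\alpha,\beta)$ show that it is a $T_\lambda$-module. Its elements are matrix coefficients of this module, so they factor through $T_\lambda$, and then through $W'$.

Applying $\tau$ gives $\dim W=\dim W'$, so $\dim W\otimes_CW'=d_\lambda$. This space maps onto $I_\lambda(R)/R_\lambda\eta R_\lambda$ by multiplication. It maps onto $R_\lambda\eta R_\lambda$ by $w\otimes w'\mapsto(-1)^{|w|}w\eta w'$. ∎

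**Lemma 4.2.** *Let $(n,r,s)$ be stable and $\lambda\in\Lambda^+$. Then $\dim I_\lambda(\mathcal Q)\ge d_\lambda$. If $z(\lambda)>0$, then also $\dim I_\lambda(\psi(T))\ge2d_\lambda$.*

*Proof.* If $\alpha_i=\beta_j=c>0$, then $\sigma(i,c-1)\le r$ and $\sigma(j,c-1)\le s$. So (1.1) gives $\gamma(\alpha,\beta)<n$.

Let $M$ be the degree zero term of $\mathbf K_n(\alpha,\beta)$. It is a $\mathcal Q_\lambda$-module. The element $\eta$ kills it, since tensors of weight $\lambda$ in $V^{|\alpha|,|\beta|}$ involve no index $\pm i$ with $\lambda_i=0$. Consider the natural maps
$$W\otimes_CM_\lambda\xrightarrow{\ \iota\ }M\xrightarrow{\ \pi\ }\operatorname{Hom}_C(W',M_\lambda).$$
Both outer spaces have dimension $\dim\Gamma_n(\alpha,\beta)$.

The kernel of $\pi$ is the largest submodule of $M$ not having $\lambda$ as a weight. It is therefore killed by the surjection $M\to\Gamma_n(\alpha,\beta)$ of Proposition 3.1. Hence $\pi$ is onto. The image of $\iota$ is the submodule generated by $M_\lambda$. As $M$ is self-dual under $\tau$, this image has dimension $\dim M/\ker\pi$. Hence $\iota$ is injective.

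The natural map
$$W\otimes_CW'\to\operatorname{Hom}\big(\operatorname{Hom}_C(W',M_\lambda),\,W\otimes_CM_\lambda\big)$$
is injective. Indeed, $W$ and $W'$ are projective over $C$, and for $W=W'=C$ this is the faithful action of $C$ on $M_\lambda$. Composing with $\iota$ and $\pi$, we see that the image $J$ of $I_\lambda(T)$ in $\operatorname{End}M$ has dimension $d_\lambda$. This proves the first claim.

If $z(\lambda)>0$, then $\eta$ acts on $M\otimes D$ as $1_\lambda\otimes\varepsilon$. So the image of $I_\lambda(T)$ in $\operatorname{End}M\otimes D$ contains $J\otimes\varepsilon$ and reduces to $J$ modulo $\varepsilon$. This proves the second. ∎

**Proposition 4.3.** *Let $(n,r,s)$ be stable, and let $R$ be a quotient of $T$ through which $\phi$ factors. Suppose that $L(\lambda)\otimes D$ is not an $R$-module for any $\lambda\in\Lambda^+$ with $z(\lambda)>0$. Then $R\cong\mathcal Q$, and $\dim\mathcal Q=\sum_{\lambda\in\Lambda^+}d_\lambda$.*

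*Proof.* Suppose that $\eta\ne0$ in some $R_\lambda$. Then $1_\lambda R_\lambda1_\lambda=C\otimes\mathbb C[\eta]/(\eta^2)$. This algebra acts on the top weight space $N_\lambda$ of $N=L(\lambda)\otimes D$, so we can form the $R$-module
$$N'=R_\lambda1_\lambda\otimes_{1_\lambda R_\lambda1_\lambda}N_\lambda .$$

Both $N$ and $N'$ are quotients of $U\otimes_{U(\mathfrak h+\mathfrak n^+)}N_\lambda$ by submodules not having $\lambda$ as a weight. For $N$ this submodule is the largest one, since all composition factors of $N$ are $L(\lambda)$. So $N$ is a quotient of $N'$, contrary to the hypothesis.

Thus $\eta=0$ in every $R_\lambda$. The two lemmas give $\dim R\le\sum d_\lambda\le\dim\mathcal Q$. ∎

## 5. Presenting the rational queer Schur superalgebra $\mathcal Q(n;r,s)$

Until Theorem 5.6, assume that $(n,r,s)$ is stable. Then $s\le n-2$. Define
$$\mu=(r+n-1,\ r+n-2,\ \dots,\ r+s+1,\ s,\ s-1,\ \dots,\ 1,\ 0),\qquad t=|\mu|-r+s .$$

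Let $\nu\ne\mu$ run over the weakly decreasing elements of $\Lambda(n;r+t,s)$. Since $\mu$ has $n-1$ positive entries, (B) gives $\chi_\nu\ne\chi_\mu$. Let $k(\nu)$ be the least odd $k$ with $\chi_\nu(Z_k)\ne\chi_\mu(Z_k)$. With $m=\dim V^{r+t,s}$, put
$$\zeta=\prod_\nu\big(Z_{k(\nu)}-\chi_\nu(Z_{k(\nu)})\big)^m,\qquad \rho=\zeta\,h_{\bar n}\prod_{\substack{-s\le j\le r+t\\ j\ne0}}(h_n-j).\tag{5.1}$$
On $V^{r+t,s}$, the central element $\zeta$ is invertible on the generalized eigenspace of $\chi_\mu$ and kills the other generalized eigenspaces.

**Lemma 5.1.** *The generalized eigenspace $N$ of $\chi_\mu$ in $V^{r+t,s}$ is a direct sum of copies of $L(\mu)$. Consequently $\rho$ kills $V^{r+t,s}$.*

*Proof.* All composition factors of $N$ are $L(\mu)$, so $N_\mu$ generates $N$ and is killed by $\mathfrak n^+$. A vector of $N_\mu$ killed by $h_{\bar n}$ generates a semisimple submodule, since the $\tau$-dual of that submodule embeds in $\Gamma_n(\mu,\emptyset)\cong\nabla_n(\mu,\emptyset)$. It therefore suffices to prove that $h_{\bar n}N_\mu=0$.

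Suppose not. As $h_{\bar n}^2N_\mu=0$, there is a submodule $L\cong L(\mu)$ with $L_\mu\subseteq h_{\bar n}N_\mu$. Let $V'\subset V$ be the natural $\mathfrak q(n-1)$-module. Let $\mathrm{pr}:V^{r+t,s}\to(V')^{r+t,s}$ be the projection killing all basis tensors which involve an index $\pm n$. It is $\mathfrak q(n-1)$-linear and kills the image of $h_{\bar n}$. The subspace of $L$ on which $h_n=0$ is generated by $L_\mu$ under $\mathfrak q(n-1)$. Hence $\mathrm{pr}(L)=0$.

A surjection $V^{\otimes|\mu|}\to L$ corresponds by adjunction to a nonzero homomorphism
$$\theta:V^{\otimes|\mu|}\otimes V^{\otimes s}=V^{\otimes(r+t)}\longrightarrow V^{\otimes(r+t)}.$$
By (C), $\theta$ comes from the Sergeev superalgebra, so it preserves $(V')^{\otimes(r+t)}$. It vanishes there because $\mathrm{pr}(L)=0$. By (C) again, every constituent $L(\nu)$ of its image has $\ell(\nu)=n$.

But $\theta$ factors through $L(\mu)\otimes V^{\otimes s}$, so $\nu$ is obtained from $\mu$ by adding $s$ boxes. A strict partition of length $n$ exceeds $\mu$ in each of the last $s+1$ rows. This is a contradiction.

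Finally, $h_{\bar n}$ kills the vectors of $V^{\otimes|\mu|}$ on which $h_n=0$. So $\rho$ kills $L(\mu)$, and hence $V^{r+t,s}$. ∎

The next lemma uses translation by $V$, in the manner of [Br].

**Lemma 5.2.** *If $\lambda\in\Lambda^+$ and $z(\lambda)>0$, then $L(\mu)$ is a composition factor of $L(\lambda)\otimes V^{\otimes t}$.*

*Proof.* We first establish two moves for an arbitrary dominant weight $\lambda=[\alpha,\beta]$.

(i) *If $\lambda_i\ge0$ and $\lambda+\epsilon_i$ is dominant, then $L(\lambda+\epsilon_i)$ is a composition factor of $L(\lambda)\otimes V$.*

Under $\mathfrak q(i)$, the space $L(\lambda)_\lambda$ generates a sum of copies of $L(\lambda_1,\dots,\lambda_i)$. Tensor this with the natural $\mathfrak q(i)$-submodule of $V$. The result is killed by all positive root vectors outside $\mathfrak q(i)$. By the Pieri rule it contains a highest weight vector of weight $\lambda+\epsilon_i$.

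(ii) *Let $b=-\lambda_j$ be the smallest part of $\beta$, and suppose that $b$ is not a part of $\alpha$. Then $L(\lambda+\epsilon_j)$ is a quotient of $L(\lambda)\otimes V$.*

Put $\lambda'=\lambda+\epsilon_j$. By the dual of (i), $L(\lambda')\otimes V^*$ has a nonzero summand with generalized central character $\chi_\lambda$. A simple submodule of this summand has highest weight $\lambda'-\epsilon_i$ for some $i$. Comparing third power sums gives $\lambda'_i\in\{b,1-b\}$. The hypothesis and dominance force $i=j$. So $L(\lambda)\subseteq L(\lambda')\otimes V^*$, and (ii) follows by adjunction.

Now let $\lambda$ be as in the lemma, and put
$$g_c=c-1+\#\{i\mid\alpha_i\ge c\}+\#\{j\mid\beta_j\ge c\}.$$
We claim that
$$g_c<n\qquad(1\le c\le s+1).\tag{5.2}$$
For $s=0$ this says that $z(\lambda)>0$. For $c\le s$, apply (1.1) with $z=c-1$ and with $a,b$ the two cardinalities, each replaced by $1$ if it is zero. For $c=s+1\ge2$, do the same with $z=s-1$.

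While $\beta\ne\emptyset$, perform the following round. Let $b$ be the smallest part of $\beta$. Let $k\ge0$ be minimal such that $b+k$ is not a part of $\alpha$. Use (i) to raise the parts $b+k-1,\dots,b$ of $\alpha$ by one, in that order. Then use (ii) to lower the part $b$ of $\beta$ by one.

The raising increases $g_c$ by one for $b<c\le b+k$, and leaves the other $g_c$ unchanged. For these $c$ we had $g_c\le g_b-1$ beforehand. The lowering increases no $g_c$. Thus (5.2) is preserved.

There are at most $s$ rounds, and each increases $\alpha_1$ by at most one. We end at a strict partition whose parts are at most $r+s$. By (5.2), at most $n-1-s$ of them exceed $s$. This partition is contained in $\mu$, and further moves (i) take it to $\mu$. The total number of moves is $|\mu|-(r-s)=t$. ∎

Let $\phi_t$ denote the representation of $U$ on $V^{\otimes t}$.

**Theorem 5.3.** *Let $(n,r,s)$ be stable. Then $\mathcal Q(n;r,s)$ has generators $h_i,e_j,f_j,h_{\bar i},e_{\bar j},f_{\bar j}$ and defining relations (QS1)–(QS6), (QS7′), (QS8′) and*

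* **(QS9′)** *all entries of the matrix $(\mathrm{id}\otimes\phi_t)\Delta(\rho)\in U\otimes\operatorname{End}(V^{\otimes t})$ are zero.*

*Proof.* A module $M$ satisfies (QS9′) exactly when $\rho$ kills $M\otimes V^{\otimes t}$. By Lemma 5.1, the module $V^{r,s}$ does.

Let $\lambda\in\Lambda^+$ with $z(\lambda)>0$. By Lemma 5.2, $L(\lambda)\otimes D\otimes V^{\otimes t}$ has the subquotient $L(\mu)\otimes D$. On the $\mu$-weight space of this subquotient, $\rho$ acts as $\varepsilon$ times an invertible operator. So $L(\lambda)\otimes D$ does not satisfy (QS9′). Now apply Proposition 4.3. ∎

**Corollary 5.4.** *In terms of skew Schur $Q$-functions,*
$$\dim\mathcal Q(n;r,s)=\sum_{[\alpha,\beta]\in\Lambda^+}2^{-\ell(\alpha)-\ell(\beta)}\Big(\sum_{\nu\text{ strict}}(-1)^{|\nu|}2^{\ell(\nu)}Q_{\alpha/\nu}(1^n)\,Q_{\beta/\nu}(1^n)\Big)^2 .$$

*Proof.* By Proposition 3.1, $\dim\Gamma_n(\alpha,\beta)$ is the Euler characteristic of $\mathbf K_n(\alpha,\beta)$. This is the coefficient of $P_\alpha(u)P_\beta(w)$ in
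$$\prod_i\Big(\frac{1+u_i}{1-u_i}\Big)^n\prod_j\Big(\frac{1+w_j}{1-w_j}\Big)^n\prod_{i,j}\frac{1-u_iw_j}{1+u_iw_j}.$$
The Cauchy identity [Mac, III.8] evaluates this coefficient as the inner sum. Now use Proposition 4.3. ∎

In large rank there is a shorter odd relation. Define elements of $T$ by
$$d=h_{\bar1}\sum_{\lambda_1=0}1_\lambda,\qquad y=\sum_{j=2}^nx_{1j}\bar x_{j1},\qquad\square=dy+yd .$$
Then $d^2=0$, and $\square$ commutes with $d$. Let $p$ be the characteristic polynomial of $\square$ on $dV^{r,s}$.

**Proposition 5.5.** *If $s=0$ or $n\ge r+2s$, then (QS9′) may be replaced by the relation $p(\square)\,d=0$.*

*Proof.* These triples are stable, and the relation holds on $V^{r,s}$. We first show that $p(0)\ne0$. For $s=0$ we have $dV^{r,s}=0$ and $p=1$.

Let $s>0$, and make the standard tensors an orthonormal basis. Write $\bar x_{j1}=A_j+B_j$, where $A_j$ acts on the factors $V$ and $B_j$ on the factors $V^*$. Then $x_{1j}=x_{j1}^\dagger$ and $\bar x_{1j}=A_j^\dagger-B_j^\dagger$. On vectors with $h_1=0$ we have $\square=\sum_j(x_{1j}x_{j1}+\bar x_{1j}\bar x_{j1})$, so
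$$\operatorname{Re}\langle\square v,v\rangle\ge\sum_j\big(\|A_jv\|^2-\|B_jv\|^2\big).$$

Both $\sum A_j^\dagger A_j$ and $\sum B_j^\dagger B_j$ preserve the span of the tensors with exactly $c$ indices $\pm1$ in each group of factors. There they have diagonal entries $c(n-1)$ and $s-c$, respectively. The absolute values of their off-diagonal entries have row sums at most $c(r-c)$ and $c(s-c)$. For $c\ge1$ their difference is thus bounded below by
$$c(n-1-r+c)-(c+1)(s-c)\ \ge\ c(n-r-2s+2)>0 .$$
Since $dV^{r,s}$ has no component with $c=0$, we get $p(0)\ne0$.

Now let $\lambda\in\Lambda^+$ with $z(\lambda)>0$, and permute $\lambda$ to a weight with first entry zero. On that weight space of $L(\lambda)\otimes D$, the element $d$ acts as $\varepsilon$, and $\square d=dyd$ acts as zero. So $p(\square)d$ acts as $p(0)\varepsilon\ne0$. Apply Proposition 4.3. ∎

For $s=0$ this relation is Du and Wan's (QS8) for the single index $i=1$. The proof works equally with the minimal polynomial in place of $p$. For example, for $r=s=1$ and $n\ge3$ the relation becomes $\square d=2(n-1)d$, and the superalgebra has dimension $(2n^2-1)^2+1$.

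We now drop the assumption of stability.

**Theorem 5.6.** *Let $r\ge s\ge1$. The following are equivalent.*

1. *The triple $(n,r,s)$ is stable.*
2. *The map $\psi:T\to\mathcal Q(n;r,s)\otimes D$ is an isomorphism.*
3. *The superalgebra $U(\mathfrak{sq}(n))$ maps onto $\mathcal Q(n;r,s)$, with kernel generated by (QS7′) and (QS8′).*

*Proof.* Let $T'$ be the quotient of $U(\mathfrak{sq}(n))$ by the weight relations. These commute with $h_{\bar1}$, so the PBW theorem gives $T=T'\oplus h_{\bar1}T'$, a free right $T'$-module. For $u,u'\in T'$,
$$\psi(u+h_{\bar1}u')=\phi(u)+\big(\phi(h_{\bar1})+\varepsilon\big)\phi(u').$$
Hence (2) and (3) are equivalent.

Assume (1). Condition (1.1) with $z=0$ gives $z(\lambda)>0$ for all $\lambda\in\Lambda^+$. By Lemmas 4.1 and 4.2,
$$\dim T\le2\sum d_\lambda\le\dim\psi(T).$$
The proof of Theorem 5.3 gives $\sum d_\lambda=\dim\mathcal Q$. This proves (2).

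Now assume (2), and suppose that the triple is not stable.

*Case 1: $s\ge n$.* Write $g=A+B$ and $g^{-1}=A'+B'$ in even and odd parts, and put $Z=A^{-1}B$. The matrix coefficients of $D$ are spanned by $1$ and the odd determinant $\sum_{k\text{ odd}}\operatorname{tr}(Z^k)/k$ of [BL].

The matrix $Z^2$ has commuting entries and all its positive powers have trace zero. So $Z^{2n}=0$, as in [Ro]. Also
$$A'B=Z(1-Z^2)^{-1},\qquad -B'B=Z^2(1-Z^2)^{-1}.$$
Thus $\operatorname{tr}\big(Z^{2j-1}(1-Z^2)^{-j}\big)$ is a matrix coefficient of $V^{j,j}$. By triangularity, the odd determinant is a linear combination of these functions with $j\le n$.

It follows that $V^{r-n,s-n}\otimes D$ is a $\mathcal Q$-module. But $\psi^{-1}(1\otimes\varepsilon)$ lies in $\ker\phi$ and acts nontrivially on it. This is a contradiction.

*Case 2: $s<n$.* We first find $\lambda=[\alpha,\beta]$ with $|\alpha|=r$ and $|\beta|=s$ such that $z(\lambda)=0$ or $\gamma(\alpha,\beta)=n$.

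If some strict partitions of $r$ and $s$ have total length at least $n$, merge last rows into first rows until the total length is $n$. Otherwise every such pair has total length less than $n$, and in particular $r<\binom n2$. Choose $a,b,z$ violating (1.1). Decreasing them and using $r\ge s$, we may assume that $a+z+b=n$ and $a\ge b$.

* If $b\ge2$, enlarge the first rows of $(z+a,\dots,z+1)$ and $(z+b,\dots,z+1)$ to obtain partitions of $r$ and $s$. The pair $(i,j)=(a,b)$ contributes $n$ to $\gamma$. Pairs with $i\ge2$ or $j\ge2$ contribute at most $n$, and $(1,1)$ contributes at most $s+1\le n$.
* If $b=1$, then $s+(s+1)+\dots+(n-1)\le r<\binom n2$. Take $\beta=(s)$. Take for $\alpha$ a strict partition of $r$ with largest part $n-1$ which has all of $s,\dots,n-1$ as parts. Then $\gamma(\alpha,\beta)=n$.

For this $\lambda$, (2) gives $T_\lambda\cong\mathcal Q_\lambda\otimes D$. The algebra $1_\lambda\mathcal Q_\lambda1_\lambda$ is nonzero, since $L(\alpha)\otimes L(\beta)^*$ is a $\mathcal Q_\lambda$-module. So it has dimension at least $\dim C$. The description of $1_\lambda T_\lambda1_\lambda$ in §4 now forces $z(\lambda)>0$, and $\eta=0$ in $\mathcal Q_\lambda$.

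Hence $\gamma(\alpha,\beta)=n$, $\psi(\eta)=1_\lambda\otimes\varepsilon$, and $W'\cong1_\lambda\mathcal Q_\lambda$. By Lemma 4.1, every element of $\Gamma_n(\alpha,\beta)$ is a matrix coefficient of $V^{r,s}$.

A coefficient of left weight $\lambda$ is a polynomial in the first $e=\ell(\alpha)$ rows of $g$ and the last $f=\ell(\beta)$ columns of $g^{-1}$. Substituting these rows for $X$, and these columns in reverse order for $Y$, gives a $Q(e)\times Q(f)$-equivariant map $\mathbb C[X,Y]/(XY)\to\mathbb C[G]$. Its source is semisimple for this group, so highest weight vectors in its image lift. Therefore $\dim\Gamma_n(\alpha,\beta)\le\dim\nabla_n(\alpha,\beta)$, contrary to Proposition 3.1. ∎

**Remark 5.7.** For a stable triple with $s\ge1$, the annihilator of $V^{r,s}$ in $U$ is not generated by its intersection with $U(\mathfrak h)$, in contrast with the case $s=0$. Indeed, $D$ is an $\mathfrak h$-subquotient of the adjoint module $\mathfrak q(n)\subset V^{1,1}$: take the span of $\sum_ih_{\bar i}$ and the $h_i$, modulo the $h_i-h_j$. So that intersection kills $V^{r-1,s-1}\otimes D$. But $\psi^{-1}(1\otimes\varepsilon)\in\ker\phi$ does not kill this module.

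## 6. The quantum queer superalgebra $U_q(\mathfrak q(n))$ and its central elements

We follow the conventions of [DW, §§5 and 9]. The Hopf superalgebra $U_q=U_q(\mathfrak q(n))$ is generated by the entries of Olshanski's triangular matrix $\mathbf L=\sum_{i\le j}L_{i,j}\otimes E_{i,j}$. Equivalently, it has generators $K_i^{\pm1},E_j,F_j,K_{\bar i},E_{\bar j},F_{\bar j}$ and the defining relations (QQ1)–(QQ6) of [DW, Proposition 5.2]. Its root vectors are $X_{i,j}$ and $\overline X_{i,j}$. We write $V_q$ for its natural module and $\Phi_t$ for its action on $V_q^{\otimes t}$.

Let $\mathcal A=\mathbb C[q]_{(q-1)}$, and let $U_{\mathcal A}$ be the Hopf $\mathcal A$-subalgebra generated by the elements $(L_{i,j}-\delta_{ij})/(q-1)$. By [Ol, GJKK], there is an isomorphism of Hopf superalgebras $U_{\mathcal A}/(q-1)\cong U$ with
$$\frac{K_i-1}{q-1}\mapsto h_i,\qquad K_{\bar i}\mapsto h_{\bar i},\qquad X_{i,j}\mapsto x_{ij},\qquad\overline X_{i,j}\mapsto\bar x_{ij}.$$
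The standard tensors span a $U_{\mathcal A}$-stable lattice $V_{\mathcal A}^{r,s}\subset V_q^{r,s}$, which specializes to $V^{r,s}$. The Lusztig form $U_{q,\mathcal Z}$ of [DW, §8] lies in $U_{\mathcal A}$, and has a PBW basis by [DW, Proposition 8.2].

Central elements of $U_q$ have been constructed in [Sa, LMZ]. We need the following partial traces. Writing $\Theta$ for $1\otimes\Theta$, put
$$\Omega_q=\frac{\mathbf L^{-1}\Theta\mathbf L-\Theta}{q-q^{-1}},\qquad\kappa=\prod_iK_i^{2i},\qquad Z^q_k=(\mathrm{id}\otimes\operatorname{str})\big((1\otimes\Phi_1(\kappa))\,\Theta\,\Omega_q^k\big)\quad(k\text{ odd}).$$

**Lemma 6.1.** *The element $Z_k^q$ is central, lies in $U_{q,\mathcal Z}$, and specializes to $Z_k$. On a highest weight module of weight $\nu\in\mathbb Z^n$ it acts by a scalar $\chi_\nu^q(Z^q_k)\in\mathcal A$, which specializes to $\chi_\nu(Z_k)$.*

*Proof.* Olshanski's relation $\mathbf L_{12}\mathbf L_{13}S_{23}=S_{23}\mathbf L_{13}\mathbf L_{12}$, where $S=(\Phi_1\otimes\mathrm{id})\mathbf L$, says that $\mathbf L\Delta(u)=\Delta^{\mathrm{op}}(u)\mathbf L$ on $M\otimes V_q$ for every module $M$. The operator $\Theta$ supercommutes with both of these actions. So $\Theta\Omega_q^k$ is an even endomorphism of the module $M\otimes V_q$.

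The square of the antipode is conjugation by $\kappa$, as one checks on the generators $K_i^{\pm1},E_j,F_j,K_{\bar1}$. Hence the partial trace defining $Z_k^q$ is an endomorphism of $M$. Taking $M=U_q$ shows that $Z^q_k$ is central.

By [DW, Lemma 5.7], the entries of $\mathbf L^{-1}$ and of $(\Theta\mathbf L-\mathbf L\Theta)/(q-q^{-1})$ lie in $U_{q,\mathcal Z}$. These two matrices specialize to $1$ and $\Omega$. This proves the first assertion.

Project $Z_k^q$ to the Cartan part of the triangular decomposition. The result is even and commutes with all $K_{\bar i}$, so it is a Laurent polynomial in the $K_i$. Its value at $K_i=q^{\nu_i}$ is the required scalar. The integral PBW basis shows that this value lies in $\mathcal A$ and has the stated specialization. ∎

Define $\zeta_q\in U_{\mathcal A}$ by the formula for $\zeta$ in (5.1), using $Z_k^q$ and $\chi^q_\nu$ with the same $k(\nu)$ and $m$. Put
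$$\rho_q=\zeta_q\,K_{\bar n}\prod_{\substack{-s\le j\le r+t\\ j\ne0}}\frac{K_n-q^j}{q-1}.$$
This element of $U_{\mathcal A}$ specializes to $\rho$.

## 7. A presentation for the quantum superalgebra $\mathcal Q_q(n;r,s)$

Let $T_q$ be the quotient of $U_q$ by the relations

* **(QQ7′)** $K_1\cdots K_n=q^{r-s}$;
* **(QQ8′)** $\prod_{j=-s}^r\big(\prod_{i\in I}K_i-q^j\big)=0$ for all $I\subseteq\{1,\dots,n\}$.

It acts on $V_q^{r,s}$ with image $\mathcal Q_q=\mathcal Q_q(n;r,s)$. By interpolation, its weight idempotents $1_\lambda$, for $\lambda\in\Lambda$, lie in the image of $U_{\mathcal A}$.

**Lemma 7.1.** *Let $\Sigma\subset U_{\mathcal A}$ be a set of homogeneous elements, with specialization $\Sigma_1\subset U$. Then $\dim T_q/\langle\Sigma\rangle\le\dim T/\langle\Sigma_1\rangle$. Moreover $\dim\mathcal Q_q\ge\dim\mathcal Q$.*

*Proof.* The image of $U_{\mathcal A}$ in $T_q/\langle\Sigma\rangle$ is spanned over $\mathcal A$ by the products of the $1_\lambda$ with integral PBW monomials. The even Cartan factors act on $1_\lambda$ by scalars in $\mathcal A$, and high divided powers vanish. So this image is finitely generated. Being torsion free, it is free of rank $\dim T_q/\langle\Sigma\rangle$. Its reduction modulo $q-1$ is a quotient of $T/\langle\Sigma_1\rangle$.

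For the second claim, operators on $V_{\mathcal A}^{r,s}$ with linearly independent specializations are linearly independent. ∎

**Lemma 7.2.** *If $(n,r,s)$ is stable, then $\rho_q$ kills $V_q^{r,s}\otimes V_q^{\otimes t}$.*

*Proof.* The operator $\mathbf L$ followed by the graded flip is an isomorphism $M\otimes V_q\to V_q\otimes M$. So we may work with $V_q^{r+t,s}$.

There $\zeta_q$ satisfies $\zeta_q(\zeta_q-u)^m=0$, where $u=\chi_\mu^q(\zeta_q)$ is a unit of $\mathcal A$. Hence $V_{\mathcal A}^{r+t,s}=N_0\oplus N_1$ as $U_{\mathcal A}$-modules, with $\zeta_q$ zero on $N_0$ and invertible on $N_1$.

The specialization of $N_1$ is the module $N$ of Lemma 5.1. It is therefore a sum of images of homomorphisms $V^{\otimes|\mu|}\to V^{r+t,s}$. By adjunction and (C), each of these is a composite of $s$ coevaluations and an element of the Sergeev superalgebra. Both lift over $\mathcal A$, the latter through Olshanski's Hecke–Clifford action [Ol].

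Compose the lifts with the projection onto $N_1$. By Nakayama's lemma, $N_1$ is a quotient of a sum of copies of $V_{\mathcal A}^{\otimes|\mu|}$. In that module $K_{\bar n}$ kills the vectors on which $K_n=1$, by [DW, Lemma 9.1]. So $\rho_q$ kills $N_1$ as well as $N_0$. ∎

For the shorter relation, put
$$d_q=K_{\bar1}\sum_{\lambda_1=0}1_\lambda,\qquad y_q=\sum_{j=2}^nX_{1,j}\overline X_{j,1},\qquad\square_q=d_qy_q+y_qd_q .$$
By (QQ1), $d_q^2=0$. Let $p_q$ be the characteristic polynomial of $\square_q$ on $d_qV_q^{r,s}$.

**Theorem 7.3.** *Let $(n,r,s)$ be stable.*

1. *The superalgebra $\mathcal Q_q(n;r,s)$ has even generators $K_i^{\pm1},E_j,F_j$, odd generators $K_{\bar i},E_{\bar j},F_{\bar j}$, and defining relations (QQ1)–(QQ6), (QQ7′), (QQ8′) and*

   **(QQ9′)** *all entries of the matrix $(\mathrm{id}\otimes\Phi_t)\Delta(\rho_q)$ are zero.*

   *Its dimension is given by the formula of Corollary 5.4.*
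2. *If $s=0$ or $n\ge r+2s$, then (QQ9′) may be replaced by $p_q(\square_q)\,d_q=0$.*
3. *If $s\ge1$, then the relations (QQ1)–(QQ6), (QQ7′) and (QQ8′) alone present $\mathcal Q_q(n;r,s)\otimes D$.*

*Proof.* (1) Let $R_q$ be the superalgebra so presented. It maps onto $\mathcal Q_q$ by Lemma 7.2. The relation (QQ9′) specializes to (QS9′). So Lemma 7.1 and Theorem 5.3 give
$$\dim R_q\le\dim\mathcal Q\le\dim\mathcal Q_q\le\dim R_q .$$

(2) The relation holds on $V_q^{r,s}$. By Proposition 5.5 and the argument for (1), it suffices to show that $p_q$ has coefficients in $\mathcal A$ and specializes to $p$.

Let $Y$ be the span of the standard tensors which have $K_1=1$ and involve an index $\pm1$. Since
$$\Delta(K_{\bar1})=K_1^{-1}\otimes K_{\bar1}+K_{\bar1}\otimes K_1,$$
the operator $d_q$ preserves $Y$ and kills all other standard tensors. Its rank is thus at most $\frac12\dim Y$.

At $q=1$, let $d^+$ be the action of $h_{\bar1}$ on the factors $V$ only. On a tensor with $c$ indices $\pm1$ in each group of factors, $dd^++d^+d=2c$. So $d$ has rank exactly $\frac12\dim Y$. Rank cannot increase under specialization, so the two ranks agree. Hence $d_qV_{\mathcal A}^{r,s}$ is a direct summand of the lattice and specializes to $dV^{r,s}$. This proves the assertion about $p_q$.

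(3) Send each $K_i$ to $1$, each $K_{\bar i}$ to $\varepsilon$, and the remaining generators to $0$. This respects (QQ1)–(QQ6) and specializes to $\delta$. As in §2, we obtain a homomorphism $\psi_q:T_q\to\mathcal Q_q\otimes D$. The action on $V_{\mathcal A}^{r,s}\otimes D$ shows that its rank is at least that of $\psi$. By Lemma 7.1, Theorem 5.6 and part (1),
$$\dim T_q\le\dim T=\operatorname{rank}\psi=2\dim\mathcal Q_q .$$
Hence $\psi_q$ is bijective. ∎

For $s=0$, the relations (QQ8′) follow from (QQ7′) and those with $|I|=1$, and $p_q=1$. So part (2) contains [DW, Theorem 9.2] for all $n\ge2$ and all $r$, with one odd relation in place of $n$.
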